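\documentclass{amsart}

\usepackage{amssymb, amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[]{The number of cusp forms on $\SO_5$ is not of Lefschetz type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70 (primary); 11L05, 14D24, 11B37 (secondary)}
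\keywords{Cusp forms, function fields, functions of Lefschetz type, Gauss sums}

\begin{document}

\begin{abstract}
Fix a split reductive group, a curve over a finite field, and a level.
Results and conjectures of Drinfeld and Deligne for $\GL_r$ suggest that the dimension
of the space of cusp forms should vary with the constant field like the number of points
on a variety. We prove that this fails for $\SO_5$ in every odd characteristic $p$.
For a tame level at three points of the projective line, the dimension over $\F_{p^n}$
satisfies no linear recurrence in $n$. The proof rests on a description of these cusp forms
by the solutions of an identity between two products of four Gauss sums.
\end{abstract}
\maketitle

\section{Introduction}
This paper answers, in the negative, the question of whether the dimension of the space of
cusp forms of fixed level on a split reductive group over a function field is of Lefschetz type
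in the degree $n$ of the constant field extension.
A function is of \emph{Lefschetz type} if it has the form $n\mapsto\sum_i m_i\beta_i^n$ for finitely many
integers $m_i$ and complex numbers $\beta_i$. Such a function satisfies a linear recurrence with constant
coefficients, and still does if the $m_i$ are allowed to be polynomial or periodic in $n$.

More precisely, let $d(q)$ be the dimension of the space of cusp forms on the split group $\SO_5$ over $\F_q(t)$
whose level is given by a nonzero isotropic vector at each of $0$, $1$ and $\infty$.
We will prove that for every odd prime $p$ the sequence $d(p^n)$ satisfies no linear recurrence,
even for large $n$ (Theorem \ref{thm:main}). Equivalently, its generating series is not a rational function.

The question goes back to Drinfeld's count of unramified cusp forms on $\GL_2$ \cite{drinfeld}.
Deligne conjectured a Lefschetz formula for local systems of any rank with prescribed ramification \cite{deligne}.
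Deligne and Flicker proved a unipotent case \cite{deligne-flicker}, and Yu proved the unramified case \cite{yu-annals}.
Yu proposed to extend this circle of conjectures to other reductive groups, and treated Deligne--Lusztig types
in general position \cite{yu-hitchin}. Sawin and Templier \cite{sawin-templier} count automorphic forms by the Lefschetz formula
under a supercuspidality condition. Fukayama \cite{fukayama}, following Gross \cite{gross}, studies the
expectation that the number of cuspidal representations with prescribed local conditions is of Lefschetz type.
In these works either the group is $\GL_r$ or the local conditions remove the continuous spectrum.
Our theorem shows that some restriction is necessary. It does not contradict Deligne's conjecture
or the statements with fixed local types just mentioned.

The main technical result says that, up to an error $O(q)$, the number $d(q)$ counts the solutions of
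\begin{equation}\label{eq:gauss}
\prod_{i=1}^4 g(\alpha_i)=\prod_{i=1}^4 g(\alpha_i\rho),\qquad \alpha_1\alpha_2\alpha_3\alpha_4=1,\qquad \alpha_i^2\neq1 .
\end{equation}
Here the $\alpha_i$ are characters of $\F_q^\times$, $\rho$ is the quadratic character, and $g$ is the Gauss sum.
Since $g(\alpha^p)=g(\alpha)$, each subfield of $\F_q$ produces its own family of solutions, and this is what breaks the recurrence.
The choice of group is guided by Piatetski-Shapiro's theorem that cuspidality of a Saito--Kurokawa lift
is governed by the vanishing of a central $L$-value \cite{ps}. We make no use of that theorem or of $L$-functions of cusp forms.

Section \ref{sec:cusp} determines the cusp forms, and ends with Proposition \ref{prop:cusp} and its corollary.
We describe the level and the types in Section \ref{sub:types} and compute constant terms in Section \ref{sub:ct}.
Two familiar ideas are used: Harder's proof that cusp forms have compact support \cite{harder-annals},
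and V.~Lafforgue's characterization of cusp forms by Hecke finiteness \cite{lafforgue}.
In Section \ref{sec:count} we count the solutions of \eqref{eq:gauss} and deduce the theorem.
There we adapt the method of Koblitz--Rohrlich \cite{kr} and Aoki \cite{aoki}, which combines Stickelberger's theorem
with the nonvanishing of Dirichlet $L$-functions at $1$.

\section{Cusp forms}\label{sec:cusp}
Let $k$ be a finite field of odd order $q$. Put $F=k(t)$, and write $\A$ for its ring of adeles
and $\cO_x$ for the completed local ring at a place $x$. Let $S=\{0,1,\infty\}$.

Let $V$ be the $k$-vector space with basis $e_1,e_2,e_0,e_{-2},e_{-1}$ and symmetric bilinear form
$(e_i,e_j)=\delta_{i,-j}$. This form has determinant $1$. Put $G=\SO(V)$ and $K=\prod_xK_x$, where
\[
K_x=G(\cO_x)\quad(x\notin S),\qquad
K_x=\{\gamma\in G(\cO_x): \bar\gamma e_1=e_1\}\quad(x\in S),
\]
and the bar denotes reduction. The stabilizer of $e_1$ is smooth and connected, and the level is defined over the prime field.

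An \emph{automorphic function} is a complex function $f$ on $\cY=G(\A)/K$ that is invariant under $G(F)$.
For a parabolic $F$-subgroup $P$ with unipotent radical $U$, its constant term is
\[
f_P(y)=\int_{U(F)\backslash U(\A)}f(uy)\,du ,
\]
where the measure has total mass $1$. The function $f_P$ is invariant under $U(\A)$ and $P(F)$.
We call $f$ a \emph{cusp form} if $f_P=0$ for all maximal $P$.
Write $\cC$ for the space of cusp forms, and $d(q)=\dim\cC$.

\subsection{Bundles and types}\label{sub:types}
A point $y\in\cY$ is a self-dual vector bundle $\cE$ on $\PP^1_k$ with generic fibre $V\otimes F$,
together with a nonzero isotropic vector $v_x$ in the fibre $\cE_x$ for each $x\in S$.
By the theorem of Grothendieck and Harder \cite{harder-inv}, after applying an element of $G(F)$ we have
\begin{equation}\label{eq:split}
\cE=\cO(a)e_1\oplus\cO(b)e_2\oplus\cO e_0\oplus\cO(-b)e_{-2}\oplus\cO(-a)e_{-1},\qquad a\ge b\ge0 .
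\end{equation}
The same theorem for $\SO_3$ gives the bundles $\cO(b)\oplus\cO\oplus\cO(-b)$.
We call $y$ \emph{even} or \emph{odd} according to the parity of $a+b$.
This is the parity of the degree of the spinor norm, so it is preserved by $U(\A)$.
In particular, the even and odd parts of a cusp form are cusp forms.

The group $(k^\times)^S$ acts on $\cY$ by scaling the vectors $v_x$, and commutes with $G(\A)$.
We say that $f$ has \emph{type} $\mu=(\mu_0,\mu_1,\mu_\infty)$ if it transforms by the character $\mu$ of this group.
Thus $\cC=\bigoplus_\mu\cC_\mu$.

Define $w\in G(k(\!(t)\!))$ by $we_1=te_{-1}$, $we_{-1}=t^{-1}e_1$, and $w=-1$ on the other basis vectors.
This involution normalizes $K_0$, so it acts on $\cY$ on the right.
It reverses parity and changes the type $\mu$ into $\mu^w=(\mu_0^{-1},\mu_1,\mu_\infty)$.
The points $y$ and $yw$ have the same stabilizer in $G(\A)$.

Suppose that $\cE=V\otimes\cO$, so that $v_x\in V$, and put
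\[
A=-2(v_0,v_1),\qquad B=2(v_1,v_\infty),\qquad C=-2(v_0,v_\infty).
\]
If $ABC\ne0$, the $v_x$ span a nondegenerate subspace $W$ of determinant $ABC/4$.
The plane $W^\perp$ is then anisotropic exactly when $\rho(-ABC)=-1$.
Let $\Omega^+\subset\cY$ be the union of the $G(F)$-orbits of the points with $ABC\ne0$ and $W^\perp$ anisotropic,
and put $\Omega=\Omega^+\cup\Omega^+w$.
By Witt's theorem, and because $W^\perp$ has reflections, $G(F)\backslash\Omega^+$ is in bijection with the triples
$(A,B,C)\in(k^\times)^3$ such that $\rho(-ABC)=-1$.

By a \emph{quadruple} we mean four characters $\alpha=(\alpha_1,\dots,\alpha_4)$ of $k^\times$ with product $1$.
Let $f_\alpha$ be the automorphic function equal to $\alpha_1(A)\alpha_2(B)\alpha_3(C)$ on $\Omega^+$ and to $0$ elsewhere.
It has type
\[
\mu(\alpha)=(\alpha_1\alpha_3,\ \alpha_1\alpha_2,\ \alpha_2\alpha_3).
\]
The only other quadruple of this type is $\alpha\rho=(\alpha_i\rho)_i$.
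Counting dimensions shows that the $f_\alpha$, one for each pair $\{\alpha,\alpha\rho\}$,
form a basis of the automorphic functions supported on $\Omega^+$.

We call $\alpha$ \emph{regular} if $\alpha_i^2\neq1$ for all $i$. For $\mu=\mu(\alpha)$ this is equivalent to
\begin{equation}\label{eq:regular}
\mu_0^{\pm1}\mu_1^{\pm1}\mu_\infty^{\pm1}\neq1\quad\text{for all choices of signs.}
\end{equation}
Finally, put
\[
J(\alpha)=\sum\alpha_1(A)\alpha_2(B)\alpha_3(C)\alpha_4(D),
\]
the sum being over the points $[A:B:C:D]\in\PP^3(k)$ with $ABCD\ne0$ and $A+B+C+D=0$.
The type $\mu(\alpha)^w$ belongs to the quadruple $(\alpha_3^{-1},\alpha_4^{-1},\alpha_1^{-1},\alpha_2^{-1})$.
So passing from $\mu$ to $\mu^w$ preserves regularity and replaces $J(\alpha)-J(\alpha\rho)$ by its complex conjugate.

\subsection{Constant terms}\label{sub:ct}
Let $U_y$ be the stabilizer of $y$ in $U(\A)$. We say that $y$ is \emph{$P$-rigid} if $U(\A)=U(F)U_y$.
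In that case $f_P(y)=f(y)$ for every automorphic function $f$.
The maximal parabolic subgroups are the stabilizers $P_L$ of isotropic lines $L\subset V\otimes F$
and the stabilizers $P_\Pi$ of isotropic planes $\Pi\subset V\otimes F$.

For $P_L$, put $\cL=L\cap\cE$ and $\cE^0=\cL^\perp/\cL$. The group $U$ is abelian and consists of the maps
\[
v\longmapsto v+(v,e)z-(v,z)e-\tfrac12(z,z)(v,e)e,\qquad e\otimes z\in L\otimes L^\perp/L .
\]
Hence $U(F)\backslash U(\A)/U_y=H^1(\cU)$, where $\cU\subset\cL\otimes\cE^0$ is the subsheaf
defined by the following conditions at the points $x\in S$.
\begin{itemize}
\item If $v_x\in\cL_x$, there is no condition.
\item If $v_x\in\cL_x^\perp\setminus\cL_x$, the value at $x$ must be orthogonal to $v_x$.
We say that $v_x$ is \emph{in the middle}.
\item If $v_x\notin\cL_x^\perp$, the value at $x$ must vanish.
\end{itemize}
Define the \emph{height} $h(y)=\chi(\cU)$. It is unchanged by $U(\A)$ and by $w$, since these do not change $U_y$.
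A $P_L$-rigid point has $h(y)\ge0$. If all three vectors are in the middle, then $h(y)=3\deg\cL$.

For $P_\Pi$, put $\cF=\Pi\cap\cE$ and $S'=\{x\in S: v_x\notin\cF_x\}$.
The group $U$ is a central extension of $\Pi$ by $\wedge^2\Pi$.
The central part of $U_y$ contains the adelic sections of $\wedge^2\cF(-S')$.
The image of $U_y$ in the quotient consists of the adelic sections of $\cF$ whose value at $x$ is orthogonal to $v_x$ for $x\in S'$.
Therefore $y$ is $P_\Pi$-rigid provided that
\begin{equation}\label{eq:rigid}
\begin{gathered}
H^1(\cF)=H^1(\wedge^2\cF(-S'))=0,\ \text{ and}\\
\text{the forms } z\mapsto(z(x),v_x),\ x\in S',\ \text{are independent on } H^0(\cF).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:rigid}
Every $y\notin\Omega$ is $P$-rigid for some maximal parabolic subgroup $P$.
In particular, every cusp form is supported on $\Omega$.
\end{lem}
\begin{proof}
Using $w$, we may assume that $y$ is even, with $\cE$ as in \eqref{eq:split}.

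If $a\ge b+2$, take $L=Fe_1$. Then $\cU$ contains the subsheaf
$\cO(a+b-3)\oplus\cO(a-3)\oplus\cO(a-b-3)$ of the same rank, so $H^1(\cU)=0$.

If $a=b\ge1$, take $\cF=\cO(a)e_1\oplus\cO(a)e_2$. The two cohomology groups in \eqref{eq:rigid} vanish,
and the forms are independent if $a\geq2$.
For $a=1$, the vector $v_x$ gives a linear form on $ke_1+ke_2$, up to a scalar.
Independence fails only when these three linear forms are nonzero and proportional.
Their common kernel then gives a subbundle $\cL\cong\cO(1)$ of $\cF$ for which all $v_x$ are in the middle.
We have $\cL\otimes\cE^0\cong\cO(2)\oplus\cO(1)\oplus\cO$.
The three conditions defining $\cU$ are already independent on the sections of $\cL\otimes\cF/\cL\cong\cO(2)$.
So $H^1(\cU)=0$.

Finally, let $a=b=0$. If two of the $v_x$ are orthogonal, they lie in an isotropic plane of $V$.
For this plane $S'$ has at most one element, and \eqref{eq:rigid} holds.
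Otherwise $ABC\ne0$, and $W^\perp$ contains an isotropic line $L$ because $y\notin\Omega$.
The $v_x$ map to a basis of $L^\perp/L$, so again $H^1(\cU)=0$.
\end{proof}

Fix a Levi decomposition of $P$. By the Iwasawa decomposition, a translate of $y$ by $U(\A)$ has
\[
\cE=\cL\oplus\cE^0\oplus\cL^{-1}\qquad\text{or}\qquad\cE=\cF\oplus\cO\oplus\cF^\vee ,
\]
compatibly with the Levi decomposition.
Applying elements of $U(\A)$ that preserve $\cE$, we can also move each $v_x$ into one of the three summands.
We call such a point \emph{split}.

\begin{lem}\label{lem:support}
Let $f$ be an automorphic function whose type satisfies \eqref{eq:regular}. Then $f_{P_\Pi}=0$.
If $f_{P_L}(y)\neq0$, then all the $v_x$ are in the middle, and none of their images in $\cE^0$
lies in a line subbundle of degree $1$.
\end{lem}
\begin{proof}
We may assume that $y$ is split.
Suppose that a cocharacter $\lambda$ of $P$ preserves $\cE$ and that $\lambda(s)v_x=s^{\pm1}v_x$ for all $s\in k^\times$ and $x\in S$.
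Invariance of $f_P$ under $P(F)$, together with \eqref{eq:regular}, then gives $f_P(y)=0$.
For $P_\Pi$, the cocharacter with weights $1,0,-1$ on the three summands has this property,
since the summand $\cO$ contains no isotropic vector.

For $P_L$, write $\cE^0=\cO(b)\oplus\cO\oplus\cO(-b)$.
If $b=0$ and some $v_x$ lies in $\cE^0$, choose the decomposition so that one such vector lies in the first summand.
A line subbundle of degree $1$ exists only if $b=1$, and it is then the first summand.
So if the conclusion of the lemma fails, at most $b+1$ of the $v_x$ lie in $\cE^0$ but not in $\cO(b)$.
The unipotent group $H^0(\cO(b))$ of automorphisms of $\cE^0$ fixes $\cO(b)$.
Since sections of $\cO(b)$ can be prescribed at $b+1$ points, it moves all these vectors into $\cO(-b)$.
Now take $\lambda$ of weight $1$ on $\cL$ and on $\cO(b)$.
\end{proof}

\begin{lem}\label{lem:ct}
Let $\alpha$ be a quadruple and $f=f_\alpha$.
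\begin{enumerate}
\item For suitable $L$ and $y$, the value $f_{P_L}(y)$ is a nonzero multiple of $J(\alpha)-J(\alpha\rho)$.
\item If $\alpha$ is regular and $J(\alpha)=J(\alpha\rho)$, then $f_{P_L}(y)=0$ whenever $h(y)\ge-3$.
\end{enumerate}
\end{lem}
\begin{proof}
We first compute $f_{P_L}(y)$ when $\cE=V\otimes\cO$, $\deg\cL=-1$, and all $v_x$ are in the middle.
The line $L$ is spanned by $u_0+tu_\infty$, where $u_0,u_\infty$ is a basis of an isotropic plane $\Pi\subset V$.
Put $u_1=u_0+u_\infty$, so that $\cL_x=ku_x$ for $x\in S$.
The bundle $\cE^0$ contains $(\Pi\otimes\cO)/\cL\cong\cO(1)$.
Hence $\cL\otimes\cE^0\cong\cO\oplus\cO(-1)\oplus\cO(-2)$, and there is a linear surjection
\[
\pi: H^1(\cU)\longrightarrow H^1(\cL\otimes\cE^0)\cong k .
\]

Let $y^\circ$ be a split point in $U(\A)y$. Then $f_{P_L}(y)$ is the average of $f(cy^\circ)$ over $c\in H^1(\cU)$.
If $\pi(c)=0$, the bundle of $cy^\circ$ contains $\cL^{-1}\cong\cO(1)$, so $f(cy^\circ)=0$.
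For the same reason, the class of $y$ is not in the kernel of $\pi$.
The central cocharacter of the Levi subgroup fixes $y^\circ$ and scales $c$.
So all nonzero fibres of $\pi$ contribute equally.
The fibre containing $y$ is obtained by keeping $\cE$ and replacing $v_x$ by $v_x+s_xu_x$. Thus
\begin{equation}\label{eq:average}
f_{P_L}(y)=\frac{q-1}{q^4}\sum_{s\in k^S}f\bigl(V\otimes\cO,\ (v_x+s_xu_x)_{x\in S}\bigr).
\end{equation}

Suppose also that no $v_x$ lies in $\Pi$. The linear form $\phi_x=(v_x,\cdot)$ on $\Pi$ is then nonzero and vanishes on $u_x$.
After rescaling the $v_x$, we may assume that
\[
\phi_0(u_\infty)=\phi_\infty(u_0)=1,\qquad \phi_1=\phi_0-\phi_\infty .
\]
Then $v=v_1-v_0+v_\infty$ lies in $\Pi^\perp$. The form on $\Pi^\perp/\Pi$ represents only squares, so
\[
A+B+C=(v,v)=\delta^2\quad\text{for some }\delta\in k .
\]
The substitution in \eqref{eq:average} adds $2(s_0-s_1,\ s_1+s_\infty,\ -s_0-s_\infty)$ to $(A,B,C)$.
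Therefore $f_{P_L}(y)$ is a nonzero multiple of
\[
\Sigma(\delta)=\sum_{\substack{A+B+C=\delta^2\\ ABC\neq0}}\frac{1-\rho(-ABC)}{2}\,\alpha_1(A)\alpha_2(B)\alpha_3(C).
\]
If $\delta\neq0$, put $D=-\delta^2$. Then $\rho(-ABC)=\rho(ABCD)$, and
\[
\Sigma(\delta)=\tfrac12\,\alpha_4(D)^{-1}\bigl(J(\alpha)-J(\alpha\rho)\bigr).
\]
If $\delta=0$, scaling $(A,B,C)$ by squares shows that $\Sigma(0)=0$ unless $\alpha_4^2=1$.

For (1), take $u_0=e_1$, $u_\infty=e_2$, $v_0=e_{-2}$, $v_\infty=e_{-1}$ and
$v_1=e_{-2}-e_{-1}+e_0-\frac12e_2$. Here $\delta^2=1$.

For (2), suppose that $f_{P_L}(y)\ne0$ and $h(y)\geq-3$.
By Lemma \ref{lem:support} all $v_x$ are in the middle, so $\deg\cL\ge-1$.
After translating $y$ by $U(\A)$ we may assume that $y\in\Omega^+$.
After translating $(L,y)$ by $G(F)$ we may assume that $\cE=V\otimes\cO$.
If $\deg\cL\geq0$, then $\cL$ is constant and gives an isotropic line in $W^\perp$, which is impossible.
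So $\deg\cL=-1$, and by Lemma \ref{lem:support} no $v_x$ lies in $\Pi$.
The computation above now gives $f_{P_L}(y)=0$, a contradiction.
\end{proof}

\subsection{The cusp forms of a given type}
Lemma \ref{lem:ct} only controls constant terms of large height. A Hecke operator takes care of the others.

\begin{prop}\label{prop:cusp}
The space $\cC_\mu$ has dimension at most $2$.
It is zero unless $\mu=\mu(\alpha)$ for a quadruple with $J(\alpha)=J(\alpha\rho)$.
If such a quadruple is regular, then $\dim\cC_\mu=2$.
\end{prop}
\begin{proof}
Let $\cA_\mu$ be the space of automorphic functions of type $\mu$ supported on $\Omega$.
It has dimension $2$ if $\mu$ comes from a quadruple, and is zero otherwise.
By Lemma \ref{lem:rigid} we have $\cC_\mu\subset\cA_\mu$.
Lemma \ref{lem:ct}(1), applied to $\mu$ and $\mu^w$, gives the second assertion.

Now let $\alpha$ be regular with $J(\alpha)=J(\alpha\rho)$, and put $P=P_L$ for any $L$.
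By Lemma \ref{lem:ct}(2), applied to $\mu$ and $\mu^w$,
\begin{equation}\label{eq:vanish}
f_P(y)=0\qquad\text{for all } f\in\cA_\mu \text{ and all } y \text{ with } h(y)\ge-3 .
\end{equation}

Let $T$ be the Kneser neighbour operator at the place $-1\notin S$.
Thus $Tf(y)=\sum f(y')$, with one neighbour $y'$ for each isotropic line in the fibre $\cE_{-1}$.
The neighbour relation is symmetric. The operator $T$ preserves types, and $(Tf)_P=T(f_P)$.
Passing to a neighbour raises $\deg\cL$ by $1$ if the line is $\cL_{-1}$.
It lowers $\deg\cL$ by $1$ if the line is not orthogonal to $\cL_{-1}$, and preserves it otherwise.
The height changes by three times as much.
The $q^3$ neighbours of smaller height form one orbit under $U_y$, so $f_P$ takes the same value on all of them.

Let $f\in\cA_\mu$. By \eqref{eq:vanish}, $(Tf)_P$ vanishes in heights $\ge0$, and so $Tf$ vanishes at every $P_L$-rigid point.
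By Lemma \ref{lem:support} it also vanishes at every $P_\Pi$-rigid point.
Lemma \ref{lem:rigid} now shows that $Tf\in\cA_\mu$.

Suppose that $f_P(y_0)\neq0$ for some $f\in\cA_\mu$ and some $y_0$.
By \eqref{eq:vanish}, we may choose the pair $(f,y_0)$ with $h(y_0)$ maximal.
Let $y$ be the neighbour of $y_0$ of height $h(y_0)+3$. Then
\[
(Tf)_P(y)=q^3f_P(y_0)\ne0 ,
\]
which contradicts maximality. So all $f_{P_L}$ vanish.
The $f_{P_\Pi}$ vanish by Lemma \ref{lem:support}, and hence $\cA_\mu=\cC_\mu$.
\end{proof}

Let $p$ be the characteristic of $k$, write $e(x)=\exp(2\pi ix)$, and put
\[
g(\chi)=\sum_{x\in k^\times}\chi(x)\,e\bigl(\operatorname{Tr}_{k/\F_p}(x)/p\bigr).
\]
Recall that $g(1)=-1$ and $g(\chi^p)=g(\chi)$.
For $\chi\neq1$ we have $|g(\chi)|=\sqrt q$ and $g(\chi)g(\chi^{-1})=\chi(-1)q$.
Let $Z(q)$ be the number of solutions of \eqref{eq:gauss}.

\begin{cor}\label{cor:Z}
We have $Z(q)\le d(q)\le Z(q)+24q$.
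\end{cor}
\begin{proof}
Detecting the equation $A+B+C+D=0$ with additive characters gives
$qJ(\alpha)=\prod_i g(\alpha_i)$, unless all $\alpha_i$ are trivial.
Each type comes from two quadruples, so the regular quadruples contribute exactly $Z(q)$ to $d(q)$.
If $\alpha_i^2=1$ for exactly one $i$, then $|J(\alpha)|\ne|J(\alpha\rho)|$ and there is no contribution.
At most $24q$ quadruples have $\alpha_i^2=1$ for two or more $i$.
\end{proof}

\begin{example}\label{ex:families}
Let $r$ be a power of $p$, and let $\beta,\gamma$ be characters with $\beta^2\ne1$, $\gamma^2\neq1$ and $(\beta\gamma)^{r-1}=1$.
Then $(\beta,\beta^{-r},\gamma,\gamma^{-r})$ solves \eqref{eq:gauss}, since both products equal $\beta\gamma(-1)q^2$.
For $r=1$ we obtain, after permuting the entries, the regular quadruples made of two pairs of mutually inverse characters.
We call these the \emph{obvious} solutions. There are $3q^2+O(q)$ of them.
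\end{example}

\section{Constant field extensions}\label{sec:count}
Fix an odd prime $p$. From now on, implied constants depend only on $p$.
We will show that there are few solutions besides the obvious ones when $q=p^\ell$ with $\ell$ prime,
and many more when $q=p^{\ell^2}$.

\subsection{Relations among Gauss sums}
Let $\ell>p$ be prime, $q=p^\ell$ and $m=(q-1)/(p-1)$.
The integers $m$ and $p-1$ are coprime, and $p$ has order $\ell$ modulo every divisor of $m$ other than $1$.
Each element of $\frac1{q-1}\Z/\Z$ can be written uniquely as
\[
x=\tau+\xi,\qquad \tau\in\tfrac1{p-1}\Z/\Z,\quad \xi\in\tfrac1m\Z/\Z .
\]

Fix a place above $p$, with valuation normalized by $\operatorname{ord}(p)=1$, and let $\omega$ be the Teichm\"uller character.
Put $\chi_x=\omega^{-(q-1)x}$. Stickelberger's theorem \cite[\S6.2]{washington} states that
\[
\operatorname{ord}g(\chi_x)=\sum_{j=0}^{\ell-1}\langle p^jx\rangle ,
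\]
where $\langle\cdot\rangle$ is the fractional part.
Let $\epsilon$ be the function on $\mathbb R/\Z$ equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$.
Then $\epsilon(x)=2(\langle x+\frac12\rangle-\langle x\rangle)$ on these intervals.
Call a family of elements $x_i\notin\{0,\frac12\}$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\sum_i\sum_{j=0}^{\ell-1}\epsilon(up^jx_i)=0\qquad\text{for all }u\in(\Z/(q-1))^\times .
\end{equation}
Taking valuations of the Galois conjugates of \eqref{eq:gauss}, we see that every solution $\alpha_i=\chi_{x_i}$ gives a balanced family.

We say that $x'$ \emph{cancels} $x$ if $x'=-p^jx$ or $x'=p^jx+\frac12$ for some $j$.
Removing such a pair from a balanced family leaves a balanced family.

\begin{lem}\label{lem:relations}
There is a constant $c\geq1$, depending only on $p$, such that the following holds for all large primes $\ell$.
Consider a balanced family of at most four elements $x_i=\tau_i+\xi_i$.
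Suppose that $\xi_1$ has the largest order $N$ among the $\xi_i$, and that $N>N_0:=2(pc)^{\sqrt\ell}$.
Then one of the following holds.
\begin{enumerate}
\item Some $x_i$ with $i\ne1$ cancels $x_1$.
\item For at least two indices $i\ne1$, there are an integer $j$ and an integer $r$ prime to $m$
such that $|r|\le c$ and $r\xi_i=p^j\xi_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ be the set of odd integers, positive or negative, all of whose prime factors divide $p-1$.
The sum $\kappa=\sum_{r\in R}1/|r|$ converges.
Put $\eta=\min\{\frac12,\,|1-e(\frac1{p-1})|\}$, and choose $c$ so that the terms with $|r|>c$ contribute less than $\eta/8$ to $\kappa$.
Let $I$ be the set of $i$ for which $\xi_i$ has order $N$, and write $\xi_i=a_i/N$ for $i\in I$.

We claim that every primitive character $\theta$ modulo $N$ with $\theta(p)=1$ satisfies
\begin{equation}\label{eq:fourier}
\sum_{i\in I}\sum_{r\in R}\frac{e(r\tau_i)}{r}\,\bar\theta(ra_i)=0 .
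\end{equation}
Let $\theta_0$ be any Dirichlet character modulo $p-1$. Multiply \eqref{eq:balanced} by $\theta_0(u)\theta(u)$ and sum over $u$.
The sum over $j$ only contributes a factor $\ell$. Now insert
\[
\epsilon(x)=\frac2{\pi i}\lim_{\sigma\to1^+}\sum_{r\ \mathrm{odd}}\frac{\operatorname{sgn}(r)}{|r|^\sigma}\,e(rx).
\]
Since $\theta$ is primitive, the sum of $\theta(u)e(ru\xi_i)$ over the units modulo $m$ vanishes for $i\notin I$.
For $i\in I$ it equals $\bar\theta(ra_i)$ times a nonzero constant independent of $i$ and $r$.
The sum over the units modulo $p-1$ is $H(r\tau_i)$, where $H(\tau)=\sum_u\theta_0(u)e(u\tau)$.
Each odd integer is uniquely a product $rr'$ with $r\in R$ and $r'>0$ prime to $p-1$,
and $H(rr'\tau)=\bar\theta_0(r')H(r\tau)$. We obtain
\[
L(1,\bar\theta_0\bar\theta)\sum_{i\in I}\sum_{r\in R}\frac{H(r\tau_i)}{r}\,\bar\theta(ra_i)=0 .
\]
The character $\theta_0\theta$ is not principal, so the $L$-value is nonzero.
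Dividing by it and summing over $\theta_0$ proves \eqref{eq:fourier}.

Define a function on $\Gamma=(\Z/N)^\times/\langle p\rangle$ by
\[
\Phi(\gamma)=\sum_{\substack{i\in I,\ r\in R\\ ra_i\in\gamma}}\frac{e(r\tau_i)}{r}.
\]
Its Fourier transform is bounded by $4\kappa$, and by \eqref{eq:fourier} it is supported on the imprimitive characters.
For a prime $\nu\mid N$, the proportion of the characters of $\Gamma$ that are defined modulo $N/\nu$
is at most $1/(\nu-1)$ if $N\neq\nu$, and is $\ell/(N-1)$ if $N=\nu$.
The primes dividing $m$ are congruent to $1$ modulo $\ell$, and there are at most $\ell$ of them since $m<p^\ell$.
Fourier inversion therefore gives
\[
|\Phi(\gamma)|\le4\kappa\Bigl(\frac{1+\log\ell}{\ell}+\frac{\ell}{N_0-1}\Bigr)<\frac\eta2
\]
for large $\ell$. Take for $\gamma$ the class of $a_1$, and discard the terms with $|r|>c$. This gives
\begin{equation}\label{eq:small}
\Bigl|\sum_{\substack{i\in I,\ r\in R,\ |r|\le c\\ ra_i\in a_1\langle p\rangle}}\frac{e(r\tau_i)}{r}\Bigr|<\eta .
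\end{equation}

Each index $i$ occurs at most once in this sum.
Indeed, suppose that $r\equiv r'p^j\pmod N$ with $r,r'\in R$ and $|r|,|r'|\le c$.
By the pigeonhole principle, there are integers $1\le a\le\sqrt\ell$ and $|b|\le\sqrt\ell$ with $aj\equiv b\pmod\ell$.
Then $r^a\equiv r'^ap^b\pmod N$. Since $N>N_0$, this congruence is an equality of rational numbers.
As $r$ and $r'$ are prime to $p$, we get $b=0$. Hence $\ell\mid j$ and $r=r'$.

The index $1$ contributes $e(\tau_1)$ to \eqref{eq:small}, so at least one other index occurs.
If two others occur, we are in case (2).
If exactly one other pair $(i,r)$ occurs, then $\eta\le\frac12$ forces $r=\pm1$.
The numbers $e(\tau_1)$ and $-re(r\tau_i)$ are then $(p-1)$-th roots of unity at distance less than $\eta$, so they are equal.
For $r=1$ this gives $x_i=p^jx_1+\frac12$, and for $r=-1$ it gives $x_i=-p^jx_1$, for some $j$.
\end{proof}

\begin{prop}\label{prop:estimates}
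As $\ell$ runs through the odd primes, we have
\begin{align*}
d(q)&=3q^2+O\bigl(q\exp(O(\sqrt\ell))\bigr)&&\text{for } q=p^\ell,\\
d(q)&\ge3q^2+p^\ell q-O(q)&&\text{for } q=p^{\ell^2}.
\end{align*}
\end{prop}
\begin{proof}
By Corollary \ref{cor:Z} and Example \ref{ex:families}, it suffices to estimate the number of solutions of \eqref{eq:gauss} that are not obvious.

Let $q=p^\ell$ with $\ell$ large. A solution is a balanced family with $x_1+\dots+x_4=0$.
There are $O(1)$ choices for the $\tau_i$ and for the numbering, and at most $N_0^2$ elements $\xi$ have order at most $N_0$.
So $O(N_0^8)$ solutions have all $\xi_i$ of order at most $N_0$. We apply Lemma \ref{lem:relations} to the others.

In case (2), the element $\xi_1$ determines two more of the $\xi_i$ up to $O(\ell^2)$ choices, and these determine the last one.
This accounts for $O(\ell^2q)$ solutions.

In case (1), we may assume that $x_2$ cancels $x_1$, so that $(x_3,x_4)$ is balanced.
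If $\xi_3$ and $\xi_4$ both have order at most $N_0$, we get $O(\ell qN_0^4)$ solutions.
Otherwise the lemma, applied to $(x_3,x_4)$, shows that these two elements cancel as well. Then
\[
(1\pm p^i)\xi_1+(1\pm p^j)\xi_3=0
\]
for some $i,j$ modulo $\ell$. Since $p$ has odd order $\ell$ modulo each prime factor of $m$,
the integer $1+p^i$ is prime to $m$, and so is $1-p^i$ unless $\ell\mid i$.
So one of the two coefficients is invertible modulo $m$, unless $x_2=-x_1$ and $x_4=-x_3$.
In the latter case the solution is obvious. The remaining solutions number $O(\ell^2q)$, which proves the first estimate.

Now let $q=p^{\ell^2}$, and take $r=p^\ell$ in Example \ref{ex:families}.
There are $(q-1)(r-1)$ pairs $(\beta,\gamma)$ with $(\beta\gamma)^{r-1}=1$.
Such a pair gives a solution that is not obvious, unless
\[
\beta^2=1,\qquad \gamma^2=1,\qquad \beta^{r-1}=1,\qquad \beta\gamma=1,\qquad\text{or}\qquad \beta=\gamma^r .
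\]
These conditions exclude at most $4r+r^2+q+r^2=O(q)$ pairs. This proves the second estimate.
\end{proof}

\subsection{Failure of the Lefschetz property}
We can now compare the two estimates.

\begin{thm}\label{thm:main}
For every odd prime $p$, the sequence $d(p^n)$ satisfies no linear recurrence with constant complex coefficients, even for large $n$.
In particular, it is not of Lefschetz type.
\end{thm}
\begin{proof}
Suppose that it does. Then so does $b_n=d(p^n)-3p^{2n}$.
By the first estimate of Proposition \ref{prop:estimates} and Lemma \ref{lem:recurrence} below,
there are integers $M\geq1$ and $s\ge0$ such that $|b_n|/(n^sp^n)$ is bounded for $n\equiv1\pmod M$.
Take $n=\ell^2$, where $\ell\equiv1\pmod M$ is prime.
By the second estimate, $p^\ell/\ell^{2s}$ is bounded along these primes, which is absurd.
\end{proof}

It remains to justify the passage from prime indices to an arithmetic progression.
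We use Vinogradov's theorem: for irrational $\vartheta$, the sum of $e(\ell\vartheta)$ over the primes $\ell\le X$
is $o(X/\log X)$ \cite[Ch.~21]{ik}.
Applying it to the numbers $\vartheta+j/M$ gives the same estimate for the primes $\ell\equiv1\pmod M$.

\begin{lem}\label{lem:recurrence}
Let $(b_n)$ satisfy a linear recurrence with constant coefficients for large $n$.
Suppose that $\limsup|b_\ell|^{1/\ell}\le p$ as $\ell$ runs through the primes.
Then there are $M$ and $s$ such that $|b_n|/(n^sp^n)$ is bounded for $n\equiv1\pmod M$.
\end{lem}
\begin{proof}
For large $n$ we have $b_n=\sum_jP_j(n)\beta_j^n$, with polynomials $P_j$ and nonzero $\beta_j$.
Choose $M$ divisible by the order of every ratio $\beta_i/\beta_j$ that is a root of unity.
On the progression $n\equiv1\pmod M$ we may combine terms, so that all $P_j$ are nonzero and no ratio with $i\neq j$ is a root of unity.
If no terms remain, we are done.

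Otherwise, let $\Lambda=\max|\beta_j|$, and let $s$ be the largest degree of a $P_j$ with $|\beta_j|=\Lambda$.
On the progression,
\[
b_n=n^s\Lambda^n\Bigl(\sum_jc_je(n\vartheta_j)+o(1)\Bigr),
\]
where the sum is not empty, the $c_j$ are nonzero, and the differences $\vartheta_i-\vartheta_j$ for $i\ne j$ are irrational.
By Vinogradov's theorem and the prime number theorem for progressions, the mean of $|\sum_jc_je(\ell\vartheta_j)|^2$
over the primes $\ell\equiv1\pmod M$ is $\sum_j|c_j|^2>0$. Hence $\Lambda\le p$.
\end{proof}

\subsubsection{Other forms of the question}
Our level admits all tame characters $\mu$ at once, and the proof uses this.
It says nothing about a single type pulled back along the norm maps, or about forms that are unramified everywhere.
We expect, but have not proved, that the forms of Proposition \ref{prop:cusp} are twists of Saito--Kurokawa lifts,
and that for generic $\mu$ a solution of \eqref{eq:gauss} records a central zero that turns a residual form into a cusp form.
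This suggests counting the whole discrete spectrum instead of its cuspidal part.
We do not know whether that count satisfies a linear recurrence for every reductive group and every level.

\end{document}
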